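\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cW}{\mathcal W}
\newcommand{\tr}{\operatorname{tr}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title[Frozen collisions under dilatation and shear]{Frozen collisions under dilatation and shear:\\ large backgrounds and sharp ranges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the cutoff Boltzmann equation with a linear velocity deformation and kernel homogeneity $\gamma$. Under diagonal dilatation we prove that homogeneous solutions of arbitrary size are global and stable under small inhomogeneous perturbations for all $-2<\gamma\le1$. Under cylindrical dilatation with shear $K$, the same holds when $|\gamma|\sqrt{1+K^2}-\gamma<2$, and for small solutions when $-2<\gamma\le0$. Under simple shear we prove global well-posedness near vacuum for $-5/2<\gamma\le1$. The perturbations need no derivatives. This extends results of Liu, Peng and Zou on small smooth data with $\gamma\le 0$. Our homogeneous and near-vacuum solutions undergo finitely many collisions per particle, and the thresholds $-2$ and $-5/2$ are sharp for this property. For hard potentials it also fails, for arbitrarily small positive data, once $\gamma|K|$ exceeds a constant.
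\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{The problem}
We study the equation
\begin{equation}\label{eq:main}
\partial_tf+v\cdot\nabla_xf-L(t)v\cdot\nabla_vf=Q(f,f),\qquad (x,v)\in\R^3\times\R^3,
\end{equation}
where $L(t)$ is a given matrix. Its $x$-independent solutions, denoted by $g$, describe homoenergetic flows of a dilute gas. The collision operator is
\[
Q(f_1,f_2)=Q^+(f_1,f_2)-Q^-(f_1,f_2)=\iint B\,\{f_1(v')f_2(v_*')-f_1(v)f_2(v_*)\}\,d\omega\,dv_*,
\]
with $\omega\in\mathbb S^2$, $u=v-v_*$, $v'=v-(u\cdot\omega)\omega$ and $v_*'=v_*+(u\cdot\omega)\omega$. Throughout,
\begin{equation}\label{eq:cutoff}
B=|u|^\gamma B_0(c),\qquad c=\frac{u\cdot\omega}{|u|},\qquad 0\le B_0(c)\le C|c|,\qquad -3<\gamma\le1 .
\end{equation}
We may take $B_0$ even, and we assume $c_B:=\int_{\mathbb S^2}B_0\,d\omega>0$.

By a \emph{dilatation} we mean a continuous $L$ such that
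\begin{equation}\label{eq:dil}
L(t)=\frac{P}{1+t}+R(t),\quad \|R(t)\|\le \frac{C_R}{(1+t)^{2}},\quad
P=I\ \text{ or }\ P=P_K=\begin{pmatrix}1&0&K\\0&1&0\\0&0&0\end{pmatrix}.
\end{equation}
The two cases are called diagonal and cylindrical. \emph{Simple shear} is $L=N$, where $Nv=v_2e_1$.

Liu, Peng and Zou \cite{LPZ} constructed small homogeneous solutions under dilatation and proved their stability. They also solved \eqref{eq:main} near vacuum under simple shear. We ask whether the homogeneous solution has to be small, and what the correct ranges of $\gamma$ are.

\subsection{Lagrangian variables and the perturbation equation}
Let
\[
\Phi'=-L\Phi,\quad \Phi(0)=I,\qquad \Psi(t)=\int_0^t\Phi(s)\,ds,\qquad \rho=\det\Phi,
\]
and set $F(t,y,w)=f(t,y+\Psi w,\Phi w)$ and $G(t,w)=g(t,\Phi w)$. Writing $Q_t^\pm$ for $Q^\pm$ in these variables, we obtain
\begin{equation}\label{eq:lag}
\partial_tF=Q_t(F,F),\qquad \partial_tG=Q_t(G,G).
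\end{equation}
The perturbation $H=F-G$ solves
\begin{equation}\label{eq:pert}
\partial_tH=Q_t(H,H)+Q_t(H,G)+Q_t(G,H),\qquad H(0)=H_0.
\end{equation}
We write $z=(y,w)$ and $n=6$ in the inhomogeneous case, and $z=w$ and $n=3$ in the homogeneous case. A \emph{mild solution} satisfies the time-integrated equation for almost every $z$, with gain and loss terms locally integrable in time.

A nonnegative solution of finite mass on $\R^n$ has the \emph{collision number}
\[
\cC(F)=\int_0^\infty\!\!\int_{\R^n}Q_t^-(F,F)\,dz\,dt .
\]
Up to a constant factor, this is the mean number of collisions per particle. If $\cC(F)<\infty$, then $F(t)$ conserves mass and converges in $L^1$. In the terminology of \cite{JNV3}, the collisions are \emph{frozen}.

\subsection{Main results}
Let $\square=(-1,1)^n$. For $b\ge0$ define
\[
F^\sharp(z)=\esssup_{z+\square}|F|,\qquad \|F\|_b=\int_{\R^n}e^{b|w|^2}F^\sharp\,dz,\qquad \|F\|=\|F\|_0 .
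\]
The space $\cW=\{\|F\|<\infty\}$ is the Wiener amalgam of $L^\infty$ and $\ell^1$ \cite{FS}. It contains $W^{n,1}(\R^n)$. We call a function \emph{admissible} if
\[
\int e^{b|w|^2}\sup_{t\le T}F^\sharp\,dz<\infty\qquad\text{for every }T.
\]
Here $b=0$, except for dilatation with $\gamma>0$, where some $b=b(T)>0$ is required. The Fisher information is $\cI(g)=4\|\nabla\sqrt g\|_{L^2}^2$.

\begin{theorem}[Dilatation]\label{thm:dil}
Assume \eqref{eq:cutoff}, \eqref{eq:dil} and $-2<\gamma\le1$. Take $b=0$ if $\gamma\le0$, and any $b>0$ if $\gamma>0$. Let $g_0\ge0$ and $\|g_0\|_b<\infty$. Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] \emph{(Small data.)} $\gamma\le0$ and $\|g_0\|\le\varepsilon_0$, where $\varepsilon_0>0$ depends only on $B$ and $L$.
\item[(b)] \emph{(Data of any size.)} $g_0$ is continuous, $\cI(g_0)<\infty$ if $\gamma<0$, and
\begin{equation}\label{eq:star}
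P=I,\qquad\text{or}\qquad P=P_K\ \text{ and }\ |\gamma|\sqrt{1+K^2}-\gamma<2 .
\end{equation}
\end{enumerate}
Then there is a unique admissible global mild solution $G$ with $G(0)=g_0$. It is nonnegative, $\cC(G)<\infty$, and $G(t)$ converges in $\cW$ as $t\to\infty$.

Moreover, there are $\varepsilon,C>0$, depending also on $g_0$ and $b$, with the following property. If $\|H_0\|_b\le\varepsilon$ and $g_0+H_0\ge0$, then \eqref{eq:pert} has a unique admissible global mild solution. It satisfies $G+H\ge0$, $\sup_t\|H(t)\|\le C\|H_0\|_b$, and
\begin{equation}\label{eq:decay}
\|f(t)-g(t)\|_{L^\infty_xL^1_v}\le \frac{C\|H_0\|_b}{(1+t)^{3}\,[\log(2+t)]^{\tr P}} .
\end{equation}
The map $H_0\mapsto H$ is Lipschitz in these norms, and $H(t)$ converges in $\cW$.
\end{theorem}

A nonnegative function in $W^{3,1}(\R^3)$ is continuous and has finite Fisher information \cite[Theorem 1.2]{Bobkov}. Thus, for $P=I$ and $-2<\gamma\le0$, \emph{every} nonnegative $g_0\in W^{3,1}$ generates a stable solution.

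\begin{theorem}[Simple shear]\label{thm:shear}
Assume \eqref{eq:cutoff}, $L=N$ and $-5/2<\gamma\le1$. There are $\varepsilon_1,C>0$ such that every $f_0\ge0$ on $\R^6$ with $\|f_0\|\le\varepsilon_1$ generates a unique admissible global mild solution $F$. It is nonnegative, depends on $f_0$ in a Lipschitz way, converges in $\cW$, and satisfies
\[
\cC(F)<\infty,\qquad \|F(t)\|+(1+t)^3\|f(t)\|_{L^\infty_xL^1_v}\le C\|f_0\|\quad(t\ge0).
\]
\end{theorem}

\begin{theorem}[Sharpness]\label{thm:sharp}
Assume \eqref{eq:cutoff}. In each of the following cases, every nonnegative global mild solution with finite nonzero initial mass has infinite collision number:
\begin{enumerate}
\item[(i)] the homogeneous problem under any dilatation, with $\gamma\le-2$;
\item[(ii)] the inhomogeneous problem under simple shear, with $\gamma\le-5/2$;
\item[(iii)] the homogeneous problem with $L=P_K/(1+t)$, $0<\gamma\le1$, $g_0>0$ a.e., and $\gamma|K|\ge C_0$, where $C_0$ depends only on $B_0$.
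\end{enumerate}
\end{theorem}

For $\gamma>0$, condition \eqref{eq:star} holds whenever $\gamma|K|\le2$. By (iii), it is therefore sharp for hard potentials up to the value of the constant, even for small data.

\begin{remark}
The ranges compare with \cite[Theorems 1.1 and 1.2(ii)]{LPZ} as follows.
\begin{center}\small
\begin{tabular}{l|l|l}
 & \cite{LPZ}, small data & This paper\\ \hline
diagonal & $-2<\gamma\le0$ & $-2<\gamma\le1$, background of any size\\
cylindrical & $-3/2<\gamma\le0$ & $-2<\gamma\le0$; any size under \eqref{eq:star}\\
simple shear & $-2<\gamma\le0$ & $-5/2<\gamma\le1$
\end{tabular}
\end{center}
The data in \cite{LPZ} have between six and eleven derivatives. For $\gamma<0$ they may have infinite mass; see Remark~\ref{rem:Lp}.
\end{remark}

\begin{remark}
Two questions remain open. First, the formal analysis in \cite{JNV2,JNV3} suggests that some large cylindrical solutions do not freeze when $\gamma<-3/2$. One would therefore like (b) for all $-3/2<\gamma\le0$, but we reach only $\gamma>-2/(1+\sqrt{1+K^2})$. Second, Theorem~\ref{thm:sharp} rules out frozen collisions, not global existence.
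\end{remark}

\subsection{Related works}
\subsubsection{Homoenergetic flows}
Existence theory goes back to Cercignani \cite{Cer}, and the deformations were classified by James, Nota and Vel\'azquez \cite{JNV1}. In \cite{JNV3} they predicted formally that collisions freeze for $\gamma>-2$ under diagonal dilatation, and under cylindrical dilatation with $K=0$. Theorems~\ref{thm:dil} and \ref{thm:sharp}(i) confirm this threshold. For $P=I$ and $R=0$, the homogeneous problem reduces to the undeformed one on a finite time interval (see \cite{JNV3}), so in that case the new point is the stability. The acceleration of particles by alternating shear and collisions, which underlies Theorem~\ref{thm:sharp}(iii), is described in \cite{JNV3} and studied further in \cite{NV}. Collision-dominated solutions for hard potentials were constructed by Kepka \cite{Kepka}.

\subsubsection{Near-vacuum dynamics}
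Illner and Shinbrot \cite{IS} controlled the hard-sphere kernel by integrating in time along trajectories. We use that idea in Section~\ref{sec:shear}. The commuting vector fields of \cite{LPZ}, which follow \cite{Wong}, are the starting point for our norm. A low-regularity theory without deformation is given in \cite{HLPZ}, where the range $\gamma\le-2$ is noted to be open. The stability of homogeneous solutions without deformation was studied in \cite{AEP}.

\subsubsection{Fisher information and Gaussian moments}
We rely on the monotonicity theorem of Imbert, Silvestre and Villani \cite{ISV}, which builds on \cite{GS}. It was combined with simple shear by a splitting argument in \cite{LPZ}. For the Landau equation with a general homoenergetic drift, the analogous bound is in \cite{CGN}. Our Fisher estimate is an adaptation of these. The propagation of Gaussian moments is due to Bobylev \cite{Bob}, and Gaussian weights that decrease in time are classical \cite{Ukai}.

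\subsection{Difficulties and main ideas}
\mbox{}

\noindent$\bullet$ \textit{A maximal function in place of derivatives.}
The operators $Q_t^\pm$ are positive and commute with translations, so $Q_t^\pm(F,F)^\sharp\le Q_t^\pm(F^\sharp,F^\sharp)$. Every estimate can then be made in $L^1$, where the gain term costs no more than the loss term. The collision frequency is bounded by the integral of $|v|^\gamma$ over an ellipsoid. Estimates in $L^p_v$ see only the volume of this ellipsoid. The thresholds $-2$ and $-5/2$ come from its shape.

\smallskip
\noindent$\bullet$ \textit{Large backgrounds.}
The inequality above is quadratic in $F^\sharp$, so it cannot control large solutions directly. We first bound $G$ itself, by Fisher information or by a Gaussian moment. We then treat the oscillation of $G$ on a small scale as a small perturbation.

\smallskip
\noindent$\bullet$ \textit{An avalanche for hard potentials.}
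Under strong shear, a fast particle is accelerated before it collides, and it then produces two fast particles. This branching is supercritical, which is incompatible with a finite collision number.

\subsection{Organization of the paper}
Section~\ref{sec:spaces} sets up the norms, and Section~\ref{sec:est} contains the collision estimates and a perturbation result. Sections~\ref{sec:dil}, \ref{sec:shear} and \ref{sec:sharp} prove the three theorems in order. The appendix contains three auxiliary inequalities.

\section{Commuting translations and function spaces}\label{sec:spaces}
Translation by $(h_1,h_2)$ in $(y,w)$ is translation by $(h_1+\Psi h_2,\Phi h_2)$ in $(x,v)$. Hence $Q_t^\pm$ commute with all translations. A homogeneous function is also regarded as a function on $\R^6$, which does not change its maximal function. The operation $\sharp$ is subadditive, and $(\int q\,dt)^\sharp\le\int q^\sharp dt$.

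\begin{lemma}\label{lem:sharp}
We have
\begin{equation}\label{eq:submean}
F^\sharp\le F^\sharp*\one_\square,\qquad\text{and}\qquad F^\sharp(y,w)\le\int F^\sharp(y',w)\,dy'\quad\text{if }n=6 .
\end{equation}
Moreover, $Q_t^\pm(F_1,F_2)^\sharp\le Q_t^\pm(F_1^\sharp,F_2^\sharp)$ almost everywhere.
\end{lemma}

\begin{proof}
Split $\square$ into $2^n$ unit cubes $O$. If $h\in O$, then $z+O\subset z+h+\square$. Therefore $\esssup_{z+O}|F|\le\int_OF^\sharp(z+h)\,dh$, and summing over $O$ gives the first inequality. Splitting only in $y$ gives the second.

For each $h\in\square$ we have $|F_i(\cdot+h)|\le F_i^\sharp$ a.e. Positivity and translation invariance give $|Q_t^\pm(F_1,F_2)(\cdot+h)|\le Q_t^\pm(F_1^\sharp,F_2^\sharp)$ a.e. The last assertion follows by Fubini's theorem.
\end{proof}

The symmetric majorant of the collision operator is
\[
\cQ_t(F_1,F_2)=\sum_\pm\big(Q_t^\pm(F_1,F_2)+Q_t^\pm(F_2,F_1)\big).
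\]

\begin{definition}
A \emph{weight} is a continuous function $W(t,w)$, bounded below by a positive constant, which is $C^1$ and nonincreasing in $t$. For nonnegative functions of $(t,z)$, put
\[
[D]=\int\Big(\esssup_tWD+\int_0^\infty(-\partial_tW)D\,dt\Big)dz,\qquad
\langle D_1,D_2\rangle=\int_0^\infty\!\!\int W\,\cQ_t(D_1,D_2)\,dz\,dt .
\]
\end{definition}

By the monotonicity of $W$ and Fubini's theorem, for $D_0,q\ge0$,
\begin{equation}\label{eq:duhamel}
0\le D(t)\le D_0+\int_0^tq\,ds\quad\Longrightarrow\quad [D]\le2\int W(0)D_0\,dz+2\int_0^\infty\!\!\int Wq\,dz\,dt .
\end{equation}

\section{Linear dispersion and collision estimates}\label{sec:est}
A change of variables gives $Q_t^-(F_1,F_2)=c_BF_1A_tF_2$, where
\[
A_tF(y,w)=\rho\int|\Phi u|^\gamma F(y+\Psi u,w-u)\,du=F*\mu_t .
\]
For $n=3$, $\mu_t$ is the measure $\rho|\Phi u|^\gamma du$. For $n=6$, it is the image of that measure under $u\mapsto(-\Psi u,u)$. We set $\kappa_n(t)=\mu_t(\square)$, so that $\kappa_6\le\kappa_3$.

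Let $E=e^{\beta|\Phi w|^2}$ with $\beta\ge0$. By conservation of energy, each of $E,E_*,E',E_*'$ is at most $EE_*$. The pre-postcollisional change of variables therefore gives, for $F_1,F_2\ge0$,
\begin{equation}\label{eq:L1}
\int E\,\cQ_t(F_1,F_2)\,dz\le4c_B\int EF_1\,A_t(EF_2)\,dz .
\end{equation}
Here $F_2$ may be homogeneous when $n=6$. Bilinearity and positivity also give
\begin{equation}\label{eq:diff}
|Q_t(F_1,F_1)-Q_t(F_2,F_2)|\le\cQ_t\big(|F_1-F_2|,\max\{|F_1|,|F_2|\}\big).
\end{equation}

\begin{lemma}\label{lem:freq}
If $\gamma\le0$, then $\mu_t(z+\square)\le8\kappa_n(t)$ for all $z$, and
\begin{equation}\label{eq:freq}
\|A_tF^\sharp\|_{L^\infty}\le8\kappa_n(t)\|F\| .
\end{equation}
For $n=6$ we also have
\begin{equation}\label{eq:disp}
\|f(t)\|_{L^\infty_xL^1_v}\le64\rho\min\{1,|\det\Psi|^{-1}\}\|F(t)\| .
\end{equation}
\end{lemma}

\begin{proof}
Take $n=6$; the other case is the same. For $0<r\le\infty$ let
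\[
S_z(r)=\{u:(-\Psi u,u)\in z+\square,\ |\Phi u|<r\}.
\]
Then $S_z(r)-S_z(r)\subset2S_0(r)$, so $|S_z(r)|\le8|S_0(r)|$. The layer-cake formula gives the first assertion. By \eqref{eq:submean}, $A_tF^\sharp\le F^\sharp*(\one_\square*\mu_t)$, which proves \eqref{eq:freq}. Estimate \eqref{eq:disp} is \eqref{eq:freq} for the exponent $\gamma=0$.
\end{proof}

All the existence statements for small data and perturbations come from the next result.

\begin{proposition}\label{prop:pert}
Let $G\ge0$ be a global homogeneous mild solution, possibly zero. Let $W$ be a weight such that, for all functions $H,H_1,H_2$ on $[0,\infty)\times\R^n$,
\begin{equation}\label{eq:hyp}
\langle H^\sharp,G^\sharp\rangle\le\tfrac18[H^\sharp],\qquad \langle H_1^\sharp,H_2^\sharp\rangle\le C_*[H_1^\sharp][H_2^\sharp].
\end{equation}
Suppose $\delta:=\int W(0)H_0^\sharp\,dz\le(64C_*)^{-1}$ and $G(0)+H_0\ge0$. Then \eqref{eq:pert} has a global mild solution with $[H^\sharp]\le4\delta$ and $G+H\ge0$. It depends on $H_0$ in a Lipschitz way and converges in $\cW$. It is unique among mild solutions with $[H^\sharp\one_{t\le T}]<\infty$ for all $T$.
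\end{proposition}

\begin{proof}
Let $\mathcal N_t(F)=Q_t^+(|F|,|F|)-Q_t^-(F,|F|)$. This nonlinearity also satisfies \eqref{eq:diff}. Define
\[
\mathcal TH=H_0+\int_0^t\big(\mathcal N_s(G+H)-\mathcal N_s(G)\big)\,ds .
\]
Lemma~\ref{lem:sharp}, \eqref{eq:duhamel} and \eqref{eq:hyp} give $[(\mathcal T0)^\sharp]\le2\delta$ and
\begin{equation}\label{eq:contr}
[(\mathcal TH_1-\mathcal TH_2)^\sharp]\le\Big(\tfrac14+2C_*[H_1^\sharp]+2C_*[H_2^\sharp]\Big)[(H_1-H_2)^\sharp].
\end{equation}
Thus $\mathcal T$ is a $\frac12$-contraction of the ball $[H^\sharp]\le(16C_*)^{-1}$. Its fixed point satisfies $[H^\sharp]\le4\delta$ and is Lipschitz in $H_0$.

For almost every $z$, the function $F=G+H$ is absolutely continuous in $t$, and $\partial_tF=\mathcal N_t(F)\ge0$ whenever $F<0$. Hence $F\ge0$, and $H$ solves \eqref{eq:pert}. Convergence follows from
\[
\int_0^\infty\|\partial_tH\|\,dt\le C\langle H^\sharp,G^\sharp+H^\sharp\rangle<\infty .
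\]

Finally, let $\tilde H$ be another solution in the stated class. Put $D_T=\tilde H^\sharp\one_{t\le T}$ and $X(T)=\delta+\langle D_T,G^\sharp+D_T\rangle$. Then $X$ is finite and continuous, $X(0)=\delta$, and $[D_T]\le2X(T)$. Therefore
\begin{equation}\label{eq:boot}
X\le\delta+\tfrac14X+4C_*X^2,\qquad\text{which forces}\quad X\le2\delta .
\end{equation}
So $\tilde H$ lies in the same ball. Estimate \eqref{eq:contr} also holds with $Q_t$ in place of $\mathcal N_t$, and it gives $\tilde H=H$.
\end{proof}

\section{Dilatation: proof of Theorem~\ref{thm:dil}}\label{sec:dil}
\subsection{The linear flow}
\begin{lemma}\label{lem:flow}
Under \eqref{eq:dil}, $\rho\sim(1+t)^{-\tr P}$, and $\rho/|\det\Psi|\sim t^{-3}(\log t)^{-\tr P}$ for large $t$. For $-3<\gamma\le0$, we have $\kappa_3\in L^1(0,\infty)$ if and only if $\gamma>-2$.
\end{lemma}

\begin{proof}
We use Levinson's theorem \cite[Theorem 1.3.1]{Eastham}. It states that if $P$ is diagonalizable with real eigenvalues and $r$ is continuous and integrable, then $Z'=-(P+r(\tau))Z$ has a fundamental matrix $(I+o(1))e^{-\tau P}$. Since $P^2=P$, it applies with $\tau=\log(1+t)$ and $r=(1+t)R$. Thus
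\[
\Phi(t)=(I+o(1))(1+t)^{-P}Z_0
\]
for an invertible $Z_0$. Let $p_i$ be a basis of eigenvectors of $P$, with eigenvalues $\lambda_i\in\{0,1\}$. The singular values of $\Phi$ are comparable to the numbers $(1+t)^{-\lambda_i}$, and
\[
\Psi(t)Z_0^{-1}p_i=(p_i+o(1))\int_0^t(1+s)^{-\lambda_i}ds .
\]
This proves the first two assertions.

If $P=I$, then $\kappa_3\sim(1+t)^{-3-\gamma}$. If $P=P_K$, the singular values are comparable to $1,(1+t)^{-1},(1+t)^{-1}$. Lemma~\ref{lem:ell} then gives $\kappa_3\gtrsim(1+t)^{-3-\gamma}$. For $|\gamma|<2$, the same lemma with $a_1=a_2=|\gamma|/2$ and $a_3=0$ gives $\kappa_3\lesssim(1+t)^{-2+|\gamma|/2}$.
\end{proof}

For large data we use
\[
\theta(t)=\exp\int_0^t\max_{|e|=1}\big(-\operatorname{sgn}(\gamma)\,e\cdot L(s)e\big)\,ds,\qquad k=\rho\,\theta^{|\gamma|}.
\]
For each $w$, the function $|\Phi w|/\theta$ is nonincreasing if $\gamma>0$, and $\theta|\Phi w|$ is nondecreasing if $\gamma<0$. We have $k\sim(1+t)^{-\tr P+\max_e(-\gamma e\cdot Pe)}$. The extreme values of $e\cdot P_Ke$ are $(1\pm\sqrt{1+K^2})/2$. Hence, for $\gamma>-2$,
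\[
k\in L^1(0,\infty)\quad\text{if and only if \eqref{eq:star} holds.}
\]

\subsection{Weights}
If $-2<\gamma\le0$, take
\begin{equation}\label{eq:Wsoft}
W=\exp\Big(-\lambda\int_0^t\kappa_3\,ds\Big).
\end{equation}
By \eqref{eq:L1} and \eqref{eq:freq},
\[
\langle H^\sharp,G^\sharp\rangle\le\frac{32c_B}{\lambda}\sup_t\|G(t)\|\,[H^\sharp],\qquad
\langle H_1^\sharp,H_2^\sharp\rangle\le32c_B\|\kappa_3\|_{L^1}e^{\lambda\|\kappa_3\|_{L^1}}[H_1^\sharp][H_2^\sharp].
\]
Thus \eqref{eq:hyp} holds for $n=3$ and $n=6$ whenever $\sup_t\|G(t)\|<\infty$ and $\lambda$ is large.

If $\gamma>0$ and $k\in L^1$, put $\xi=\Phi w/\theta$ and $\zeta(t)=\|k\|_{L^1}^{-1}\int_0^tk\,ds$. Note that $|\xi|\le|w|$, and that $|\xi|\ge c_T|w|$ for $t\le T$. For $\beta>0$ take
\begin{equation}\label{eq:Whard}
E=\exp\big(\beta(1-\zeta/2)|\xi|^2\big),\qquad W=e^{-\lambda\zeta}E .
\end{equation}

\begin{lemma}\label{lem:hard}
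Let $W$ be given by \eqref{eq:Whard}. Let $D\ge0$ be a function of $(t,z)$ and $S\ge0$ a function of $(t,w)$. Then $\langle D,S\rangle\le C_*[D][S]$, where $C_*$ depends on $\lambda$ and $\beta$. If $\sup_t\int e^{2\beta|\xi|^2}S\,dw\le M$ and $\lambda\ge\lambda_0(M,\beta)$, then $\langle D,S\rangle\le\frac18[D]$.
\end{lemma}

\begin{proof}
Since $|\xi-\xi_*|^\gamma\le1+|\xi|+|\xi_*|$, \eqref{eq:L1} gives
\begin{equation}\label{eq:hardL1}
\langle D,S\rangle\le4c_B\int_0^\infty k\iint(1+|\xi|+|\xi_*|)\,(WD)(z)\,(ES)(w_*)\,dz\,dw_*\,dt .
\end{equation}
As $|\xi|$ is nonincreasing, $-\partial_tW\ge\zeta'(\lambda+\beta|\xi|^2/2)W$. Consequently,
\[
\int_0^\infty k\int(1+|\xi|)WD\,dz\,dt\le\|k\|_{L^1}\,\sup_{r\ge0}\frac{1+r}{\lambda+\beta r^2/2}\;[D].
\]
The supremum tends to zero as $\lambda\to\infty$, which proves the second assertion. For the first, use $E\le e^\lambda W$ and apply the last inequality to $D$ or to $S$, according to which factor carries the velocity. Bound the other factor by its supremum in time.
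\end{proof}

By \eqref{eq:submean}, $H_2^\sharp\le S:=\int H_2^\sharp\,dy$ when $n=6$, and $[S]\le[H_2^\sharp]$. Hence \eqref{eq:hyp} holds for $n=3$ and $n=6$ whenever $\sup_t\int e^{2\beta|\xi|^2}G^\sharp dw<\infty$ and $\lambda$ is large.

\subsection{Large homogeneous solutions}
We use the following standard fact. If the kernel is bounded, locally uniformly in time, then Picard iteration and conservation of mass give a unique nonnegative solution in $C([0,\infty);L^1)$. Let $m=\int g_0\,dw$.

\begin{proposition}\label{prop:soft}
Under assumption \textup{(b)} with $\gamma\le0$, there is a nonnegative global mild solution with $\sup_t\|G(t)\|<\infty$.
\end{proposition}

\begin{proof}
For $\gamma=0$ the kernel is bounded and $A_tG=mk$, so only Step 3 is needed. Let $\gamma<0$. Denote by $G^\eta$ the solution with $|u|^\gamma$ replaced by $(\eta^2+|u|^2)^{\gamma/2}$. The symbol $A_t$ always refers to the original kernel.

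\smallskip
\textit{Step 1: Fisher information.}
Fix $T$ and put $t_j=jT/J$. Let $G^J$ solve $\partial_tG^J=Q^\eta_{t_j}(G^J,G^J)$ on each interval $[t_j,t_{j+1}]$, starting from $g_0$. On that interval, $G^J\circ\Phi(t_j)^{-1}$ solves the undeformed equation. By Lemma~\ref{lem:ISV}, its Fisher information does not increase. Also,
\[
\cI(G\circ\Phi^{-1})=4\rho\int|\Phi^{-T}\nabla\sqrt G|^2dw,\qquad
\|\Phi(t_j)\Phi(t_{j+1})^{-1}\|\le\frac{\theta(t_{j+1})}{\theta(t_j)} .
\]
Hence $\cI(G^J\circ\Phi^{-1})/(\rho\theta^2)$ is nonincreasing along the times $t_j$.

The bilinear maps $Q_t^\eta$ are uniformly bounded on $L^1$ and strongly continuous in $t$. Gronwall's inequality therefore gives $G^J(T)\to G^\eta(T)$ in $L^1$. By lower semicontinuity, $g^\eta=G^\eta\circ\Phi^{-1}$ satisfies
\[
\cI(g^\eta(t))\le\rho\,\theta^2\,\cI(g_0),\qquad \int g^\eta(t)\,dv=\rho m .
\]
Hardy's inequality reads $\int|v-v_*|^{-2}g(v_*)\,dv_*\le\cI(g)$. Combining it with H\"older's inequality, we get
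\begin{equation}\label{eq:fisherfreq}
\|A_tG^\eta\|_{L^\infty}\le k(t)\,m^{1+\gamma/2}\,\cI(g_0)^{-\gamma/2}.
\end{equation}

\textit{Step 2: Removal of the truncation.}
By Lemma~\ref{lem:gain} and \eqref{eq:fisherfreq}, $G^\eta\le g_0+\int_0^tT_sG^\eta\,ds$. Here $T_s$ is positive and linear, with norm at most $Ck(s)$ on both $L^1$ and $L^\infty$. We iterate this inequality. The remainder tends to zero in $L^1$, so
\[
\|G^\eta(t)\|_{L^\infty}\le\|g_0\|_{L^\infty}\,e^{C\|k\|_{L^1}} .
\]
The difference $|u|^\gamma-(\eta^2+|u|^2)^{\gamma/2}$ tends to zero in $L^1+L^\infty$. Thus \eqref{eq:L1} and \eqref{eq:diff} give, locally uniformly in time,
\[
\|(G^\eta-G^{\eta'})(t)\|_{L^1}\le C\int_0^tk\,\|G^\eta-G^{\eta'}\|_{L^1}ds+o(1)\qquad(\eta,\eta'\to0).
\]
Hence $G^\eta$ converges to a nonnegative mild solution $G\in C([0,\infty);L^1)$, which satisfies the same two $L^\infty$ bounds.

\smallskip
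\textit{Step 3: The maximal function.}
Let $0<\ell<1$ and let $\Sigma\subset\ell\square$ be finite. Put
\[
D=\max_{h\in\Sigma}|G(\cdot+h)-G| .
\]
Translates of $G$ are solutions, so \eqref{eq:diff} gives
\begin{equation}\label{eq:osc}
D(t)\le D(0)+\int_0^t\cQ_s(D,G+D)\,ds .
\end{equation}
Let $X=\|D\|_{L^1}$. For $\gamma<0$ we have $\rho\ge\theta^{-3}$, and interpolation between $L^1_v$ and $L^\infty_v$ gives
\[
\|A_tD\|_{L^\infty}\le C(\rho X)^{1+\gamma/3}\|G\|_{L^\infty}^{-\gamma/3}\le CkX^{1+\gamma/3}.
\]
For $\gamma=0$ the final bound is immediate. Therefore
\[
X(t)\le X(0)+C\int_0^tk\,(1+X^{1+\gamma/3})X\,ds ,
\]
with $C$ independent of $\Sigma$. It follows that $X\le1$ for all time if $X(0)$ is small enough.

Now $D(0)\le\sup_{h\in\ell\square}|g_0(\cdot+h)-g_0|\le2g_0^\sharp$. Since $g_0$ is continuous, dominated convergence makes $X(0)$ small for small $\ell$, uniformly in $\Sigma$. Fix such an $\ell$, and let $\Sigma$ increase to a dense subset of $\ell\square$. The limit $D_\infty$ satisfies $\|D_\infty(t)\|_{L^1}\le1$. By continuity of translations in $L^1$ and Fubini's theorem,
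\[
\esssup_{w+\ell\square}G(t)\le(G+D_\infty)(t,w)\qquad\text{for a.e. }w .
\]
Covering $\square$ by translates of $\ell\square$, we bound $G^\sharp$ by a finite sum of translates of $G+D_\infty$. This completes the proof.
\end{proof}

\begin{proposition}\label{prop:hard}
Under assumption \textup{(b)} with $\gamma>0$, there is a nonnegative global mild solution with $\sup_t\int e^{2\beta|\xi|^2}G^\sharp dw<\infty$ for some $\beta\in(0,b]$.
\end{proposition}

\begin{proof}
\textit{Step 1: A Gaussian moment.}
Let $G^j$ be the solution with $|u|^\gamma$ replaced by $\min\{|u|^\gamma,j\theta^\gamma\}$. Let $E$ be as in \eqref{eq:Whard}, with $\beta=\beta_1\le b$, and put $X=\int(E-1)G^j\,dw$. The kernel is bounded and $E$ is nonincreasing in time. So Picard iteration, using \eqref{eq:L1}, keeps $X$ finite and continuous as long as it stays bounded. Moreover,
\[
X'=\int(\partial_tE)G^j\,dw+\int E\,Q_t^j(G^j,G^j)\,dw,\qquad -\partial_tE\ge\tfrac12\beta_1\zeta'|\xi|^2E .
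\]
Since $E'E_*'=EE_*$ and $E',E_*'\ge1$, we have
\[
E'+E_*'-E-E_*\le(E-1)(E_*-1).
\]
We also have $|\xi-\xi_*|^\gamma\le|\xi|^\gamma+|\xi_*|^\gamma$. Finally, $1-e^{-x}\le x^{1-\gamma/2}$ gives $|\xi|^\gamma(E-1)\le\beta_1^{1-\gamma/2}|\xi|^2E$. Together these yield
\[
X'\le k\Big(c_B\beta_1^{1-\gamma/2}X-\frac{\beta_1}{2\|k\|_{L^1}}\Big)\int|\xi|^2EG^j\,dw .
\]
By convexity, $X(0)\le\beta_1b^{-1}\|g_0\|_b$. As $\gamma<2$, the bracket is initially negative for small $\beta_1$, and then it stays negative. Thus
\begin{equation}\label{eq:gauss}
\sup_{t,j}\int e^{\beta_1|\xi|^2/2}G^j\,dw<\infty .
\end{equation}

\textit{Step 2: Removal of the truncation.}
Use the weight \eqref{eq:Whard} with $\beta=\beta_1/8$ and $\lambda$ large. The truncation changes the kernel by at most $j^{-1}\theta^\gamma|\xi-\xi_*|^{2\gamma}B_0$. For $j'>j$ put $D=|G^j-G^{j'}|$. By \eqref{eq:duhamel}, \eqref{eq:diff}, \eqref{eq:hardL1} and \eqref{eq:gauss},
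\[
[D]\le2\langle D,G^j+G^{j'}\rangle+C/j<\infty .
\]
Lemma~\ref{lem:hard} gives $[D]\le\frac14[D]+C/j$. Hence $G^j$ converges to a nonnegative mild solution $G$ satisfying \eqref{eq:gauss}.

\smallskip
\textit{Step 3: The maximal function.}
Define $D$ as in Step 3 of Proposition~\ref{prop:soft}, so that \eqref{eq:osc} holds. Put $D_T=D\one_{t\le T}$ and
\[
\delta=\int e^{\beta|w|^2}D(0)\,dw,\qquad X(T)=\delta+\langle D_T,G+D_T\rangle .
\]
Since $|\xi(t,w+h)|\le|\xi(t,w)|+|h|$ and $\Sigma$ is finite, \eqref{eq:hardL1} and \eqref{eq:gauss} show that $X$ is finite. For small $\ell$, dominated convergence gives $\delta\le(64C_*)^{-1}$, uniformly in $\Sigma$. By Lemma~\ref{lem:hard}, the continuity argument \eqref{eq:boot} applies and gives $[D]\le4\delta$.

It follows that $\int e^{\beta|\xi|^2/2}D_\infty\,dw$ is bounded in time. As before, $G^\sharp$ is at most a finite sum of translates of $G+D_\infty$. Thus $\int e^{\beta|\xi|^2/4}G^\sharp dw$ is bounded, and the claim holds with $\beta/8$ in place of $\beta$.
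\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dil}]
In case (a), Proposition~\ref{prop:pert}, with $n=3$, zero background and the weight \eqref{eq:Wsoft}, gives a solution with $\sup_t\|G(t)\|<\infty$. In case (b), use Proposition~\ref{prop:soft} or \ref{prop:hard}.

In all cases, \eqref{eq:hyp} now holds around $G$ for a suitable weight with $W(0)\le e^{b|w|^2}$. Also $\langle G^\sharp,G^\sharp\rangle<\infty$, by \eqref{eq:freq} or \eqref{eq:hardL1}. This gives $\cC(G)<\infty$, the convergence of $G(t)$ in $\cW$ and, by \eqref{eq:duhamel}, the admissibility of $G$. Proposition~\ref{prop:pert} with $n=6$ produces $H$. The decay \eqref{eq:decay} follows from \eqref{eq:disp} and Lemma~\ref{lem:flow}.

For $\gamma\le0$, the uniqueness of $G$ and $H$ is part of Proposition~\ref{prop:pert}; for $G$, take $n=3$ and $H_0=0$. Let $\gamma>0$, and consider two admissible solutions with the same data. By \eqref{eq:submean}, on $[0,T]$ both are dominated by a homogeneous function $S$ with $\int e^{2\beta|\xi|^2}S\,dw$ bounded, for some small $\beta>0$. Let $D$ be the modulus of their difference, restricted to $[0,T]$. Then $[D]<\infty$, and for large $\lambda$ Lemma~\ref{lem:hard} gives $[D]\le2\langle D,S\rangle\le\frac14[D]$. Hence $D=0$.
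\end{proof}

\begin{remark}\label{rem:Lp}
Small data of infinite mass can be treated in the ranges of \cite{LPZ}. Let $\gamma<0$ and $1<p<p_c=3/(3+\gamma)$. The gain estimate of \cite{ACG} (see \cite[Lemma A.2]{LPZ}) and the Hardy--Littlewood--Sobolev inequality bound the gain and loss terms in $L^p_v$, in either order, by
\[
C\|f_1\|_{L^p_v}\|f_2\|_{L^p_v}^{p/p_c}\|f_2\|_{L^\infty_v}^{1-p/p_c}.
\]
Since $(|F|^p)^\sharp=(F^\sharp)^p$, Lemmas~\ref{lem:sharp} and \ref{lem:freq} give
\[
\|\cQ_t(F_1^\sharp,F_2^\sharp)\|_{L^p}\le Cd^{1+\gamma/3}\|F_1^\sharp\|_{L^p}\|F_2^\sharp\|_{L^p}.
\]
Here $d=\rho$ for dilatation, and $d=(1+t)^{-3}$ for inhomogeneous simple shear. The factor $d^{1+\gamma/3}$ is integrable exactly in the ranges of \cite{LPZ}. There the contraction argument works for small data in the norm $\sup_t\|F^\sharp\|_{L^p}$. This covers $W^{6,p}$, and hence the data of \cite{LPZ}.
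\end{remark}

\section{Simple shear: proof of Theorem~\ref{thm:shear}}\label{sec:shear}
Since $N^2=0$,
\[
\Phi=I-tN,\qquad \Psi=tI-\tfrac12t^2N,\qquad \rho=1,\qquad\det\Psi=t^3 .
\]

\begin{lemma}\label{lem:shear}
Let $n=6$. For $-3<\gamma\le0$, we have $\kappa_6\in L^1(0,\infty)$ if and only if $\gamma>-5/2$. For $-5/2<\gamma\le1$, the measure $\mu=\int_0^\infty\mu_t\,dt$ satisfies $\sup_z\mu(z+\square)<\infty$.
\end{lemma}

\begin{proof}
Let $\gamma\le0$. The function $\kappa_6$ is bounded on $[0,1]$. For $t\ge1$, substitute $y=\Psi u$:
\[
\kappa_6(t)=t^{-3}\int_{\square\cap\Psi\square}|\Gamma y|^\gamma dy,\qquad \Gamma=\Phi\Psi^{-1}=t^{-1}I-\tfrac12N .
\]
The domain contains a fixed ball around the origin, because $\|\Psi^{-1}\|\le3/2$. The singular values of $\Gamma$ are comparable to $1,t^{-1},t^{-2}$. Lemma~\ref{lem:ell} gives $\kappa_6\gtrsim t^{-6-2\gamma}$, which is not integrable for $\gamma\le-5/2$. For $|\gamma|<5/2$, take $a_1=a_2=2|\gamma|/5$ and $a_3=|\gamma|/5$. This gives $\kappa_6\lesssim t^{-3+4|\gamma|/5}$, which is integrable. The bound on $\mu$ then follows from Lemma~\ref{lem:freq}.

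For $\gamma=1$ and $z=(y,w)$,
\[
\mu(z+\square)=\int_{w+\square}\int_0^\infty|\Phi(t)u|\,\one_{\{-\Psi(t)u\in y+\square\}}\,dt\,du .
\]
Since $\Phi u=\frac d{dt}\Psi u$, the inner integral is the length of the part of the curve $t\mapsto-\Psi(t)u$ inside a cube of side $2$. Each coordinate of this curve is a polynomial of degree at most two, so it contributes at most $4$. Thus $\mu(z+\square)\le96$. For $0<\gamma<1$, use $|\Phi u|^\gamma\le1+|\Phi u|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shear}]
Take $W=1$ and $G=0$, and put $M_i=\esssup_tH_i^\sharp$. By \eqref{eq:submean} and \eqref{eq:L1},
\[
\langle H_1^\sharp,H_2^\sharp\rangle\le4c_B\int M_1\,(M_2*\one_\square*\mu)\,dz\le4c_B\sup_z\mu(z+\square)\,[H_1^\sharp][H_2^\sharp].
\]
By Lemma~\ref{lem:shear}, Proposition~\ref{prop:pert} applies. Finally, $\cC(F)\le\langle F^\sharp,F^\sharp\rangle<\infty$, and the decay follows from \eqref{eq:disp}.
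\end{proof}

\section{Sharpness: proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}
Throughout this section we assume that the collision number is finite and derive a contradiction. Under this assumption the mass $m>0$ is conserved, and the solution converges in $L^1$.

\subsection{Very soft potentials}
\begin{proof}[Proof of \textup{(i)} and \textup{(ii)}]
Choose $T$ with $\int_T^\infty\!\int Q_t^-(F,F)\,dz\,dt<m$, and set
\[
F_\circ=\min\Big\{1,\Big(F(T)-\int_T^\infty Q_t^-(F,F)\,dt\Big)_+\Big\}.
\]
Then $F_\circ\ne0$, and $F(t)\ge F_\circ$ for $t\ge T$. The function $\phi(h)=\int F_\circ(z)F_\circ(z-h)\,dz$ is continuous and positive at the origin. So $\phi\ge c>0$ on $\ell\square$ for some $\ell>0$. For $t\ge T$,
\[
\int Q_t^-(F,F)\,dz\ge c_B\int\phi\,d\mu_t\ge c_Bc\,\mu_t(\ell\square)=c_Bc\,\ell^{3+\gamma}\kappa_n(t).
\]
Thus $\kappa_n$ is integrable, contrary to Lemma~\ref{lem:flow} or Lemma~\ref{lem:shear}.
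\end{proof}

\subsection{Hard potentials and strong shear}
\begin{proof}[Proof of \textup{(iii)}]
Here $\rho=(1+t)^{-2}$ and $\Phi=(1+t)^{-1}P+I-P$. We write $v=\Phi(t)w$, $\nu=c_BA_tG$ and $Q_t^+=Q_t^+(G,G)$.

\smallskip
\textit{Step 1: The loss rate.}
The family $\{G(t)\}_{t\ge0}$ is precompact in $L^1$, and $\Phi$ is bounded. So there is $R_0$ such that $\int_{|v|\le R_0}G\,dw\ge0.9\,m$ for all $t$. Let $M(t)=\int|v|^\gamma G\,dw$. Keeping only collision partners with $|v_*|\le R_0$, we find
\[
\int\nu G\,dw\ge0.9\,c_Bm\rho\,(M-mR_0^\gamma)_+ .
\]
Hence $\rho M\in L^1(0,\infty)$. Moreover,
\[
\nu\le\alpha+c_B\rho M,\qquad \alpha:=c_Bm\rho|v|^\gamma=\frac{12}{\gamma(1+t)}\Big(\frac{|v|}{V(t)}\Big)^\gamma,
\]
where $V(t)^\gamma=12(1+t)/(\gamma c_Bm)$. In particular, $\nu$ is locally integrable in time, and
\begin{equation}\label{eq:mild}
G(t)=G(T)e^{-\int_T^t\nu}+\int_T^te^{-\int_s^t\nu}Q_s^+\,ds .
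\end{equation}
Taking $T=0$ shows that $G>0$ and $Q_t^+>0$ almost everywhere. Now fix $T$ so large that $R_0\le0.1\,V(T)$ and $\exp(-c_B\int_T^\infty\rho M\,dt)\ge0.9$.

\smallskip
\textit{Step 2: A fast particle produces two good ones.}
At time $t$, call a velocity \emph{good} if $|v_3|\ge V(t)$ and \emph{fast} if $|v|\ge\Lambda V(t)$. The constant $\Lambda\ge1$ is chosen as follows.

The velocities $v'$ and $v_*'$ equal $\frac12(v+v_*)\pm\frac12|u|\sigma$ with $\sigma\in\mathbb S^2$. By \eqref{eq:cutoff}, the image of $B_0\,d\omega$ under $\omega\mapsto\sigma$ has bounded density. The set of $\sigma$ with $|v_3'|<V$ is a zone of area at most $8\pi V/|u|$, and the same holds for $v_*'$. We can therefore fix $\Lambda$, depending only on $B_0$, such that
\[
\int B_0\,\big(\one_{\rm good}(v')+\one_{\rm good}(v_*')\big)\,d\omega\ge1.9\,c_B\qquad\text{whenever }|u|\ge\Lambda V/2 .
\]
By symmetry,
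\[
\int_{\rm good}Q_t^+dw=\frac\rho2\iiint B\,GG_*\big(\one_{\rm good}(v')+\one_{\rm good}(v_*')\big)\,d\omega\,dw\,dw_* .
\]
For $t\ge T$, keep only the pairs in which one velocity is fast and the other has modulus at most $R_0$. For such a pair, $|u|$ is at least $0.9$ times the larger speed. Both orders occur, so
\begin{equation}\label{eq:birth}
\int_{\rm good}Q_t^+dw\ge1.9\,(0.9)^2\int_{\rm fast}\alpha G\,dw .
\end{equation}

\textit{Step 3: A good particle is fast when it next collides.}
Suppose that $v=\Phi(s)w$ is good at time $s$. Write $1+t=(1+r)(1+s)$ with $0\le r\le\gamma$. Then $V(t)\le eV(s)\le e|v_3|$, and the first component of $\Phi(t)w$ is $(v_1-Krv_3)/(1+r)$. Therefore
\[
\frac{|\Phi(t)w|}{V(t)}\ge\frac{|K|}{2e}\,|r-r_0|,\qquad r_0=\frac{v_1}{Kv_3}.
\]
So the particle is fast outside a set of $r$ of measure at most $4e\Lambda/|K|$. Take $C_0=960\,e\Lambda^2$. This measure is then at most $\gamma/2$. Since
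\[
\alpha\,dt=\frac{12}{\gamma}\Big(\frac{|\Phi(t)w|}{V(t)}\Big)^\gamma\frac{dr}{1+r},
\]
integration over the time interval under consideration gives
\[
\int\one_{\rm fast}\,\alpha\,dt\ge3,\qquad \int(1-\one_{\rm fast})\,\alpha\,dt\le\frac{48e\Lambda^2}{\gamma|K|}\le\frac1{20}.
\]
Consequently,
\begin{equation}\label{eq:prob}
\int_s^\infty\one_{\rm fast}\,\alpha\,e^{-\int_s^t\alpha}\,dt\ge1-e^{-3}-\frac1{20}>0.9 .
\end{equation}

\textit{Step 4: Conclusion.}
Let $J=\int_T^\infty\!\int_{\rm good}Q_t^+\,dw\,dt$. Then $0<J\le\cC(G)<\infty$. By \eqref{eq:mild} and the choice of $T$,
\[
G(t)\ge0.9\int_T^te^{-\int_s^t\alpha}\,\one_{\rm good}(s)\,Q_s^+\,ds .
\]
Insert this in \eqref{eq:birth}, integrate over $t\ge T$, and use \eqref{eq:prob}. We obtain $J\ge1.9\,(0.9)^4J>1.2\,J$, a contradiction.
\end{proof}

\appendix
\section{Auxiliary inequalities}

\begin{lemma}[\cite{ISV}]\label{lem:ISV}
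Let $-2\le\gamma<0$ and $\eta>0$. Let $h\in C([0,\infty);L^1)$ be a nonnegative solution of $\partial_th=Q^\eta(h,h)$, with kernel $(\eta^2+|u|^2)^{\gamma/2}B_0$. Then $\cI(h(t))\le\cI(h(0))$.
\end{lemma}

Theorem 1.2 of \cite{ISV} gives this monotonicity when the radial factor $\alpha$ of the kernel satisfies $r|\alpha'(r)|/\alpha(r)\le2\sqrt{\Lambda_b}$. The same paper proves that $\Lambda_b\ge1$ for every angular kernel in dimension three. Here $r|\alpha'|/\alpha\le|\gamma|\le2$. The result passes from smooth data to data of finite mass and Fisher information by $L^1$ stability and lower semicontinuity; see also \cite[Section 5.1]{LPZ}.

\begin{lemma}\label{lem:gain}
For $g\ge0$ there is a positive linear operator $T_g$ with $Q^+(g,g)=T_gg$. Its norms on $L^1_v$ and $L^\infty_v$ are at most $C\||\cdot|^\gamma*g\|_{L^\infty}$.
\end{lemma}

\begin{proof}
Set
\[
T_g\phi=\iint B\big(\one_{c^2\le1/2}\,\phi(v')g(v_*')+\one_{c^2>1/2}\,g(v')\phi(v_*')\big)\,d\omega\,dv_* .
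\]
The $L^1$ bound follows from the pre-postcollisional change of variables. For the $L^\infty$ bound, fix $v$. We have $|v-v_*'|=|u|\sqrt{1-c^2}$. The image of $B\one_{c^2\le1/2}\,du\,d\omega$ under $(u,\omega)\mapsto a=v-v_*'$ is rotation invariant. By scaling it equals $C_1|a|^\gamma da$, with $C_1\le2^{(3+\gamma)/2}c_B$. The second term is treated in the same way, using $|v-v'|=|u||c|$.
\end{proof}

\begin{lemma}\label{lem:ell}
Let $\Gamma$ have singular values $\sigma_1\ge\sigma_2\ge\sigma_3>0$. Let $-3<\gamma\le0$, and let $a_i\in[0,1)$ satisfy $a_1+a_2+a_3=|\gamma|$. For every fixed bounded neighborhood $U$ of the origin,
\[
\frac{\sigma_3^{2+\gamma}}{\sigma_1\sigma_2}\lesssim\int_U|\Gamma u|^\gamma du\lesssim\sigma_1^{-a_1}\sigma_2^{-a_2}\sigma_3^{-a_3}.
\]
\end{lemma}

\begin{proof}
By homogeneity and rotation, we may assume that $U$ is the unit ball and $\Gamma$ is diagonal. The upper bound follows from $|\Gamma u|^\gamma\le\prod_i|\sigma_iu_i|^{-a_i}$. For the lower bound, integrate over the box $|u_i|<\sigma_3/(2\sigma_i)$, on which $|\Gamma u|\le\sigma_3$.
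\end{proof}

\begin{thebibliography}{99}
\bibitem{ACG} R. Alonso, E. Carneiro and I. M. Gamba, Convolution inequalities for the Boltzmann collision operator, \emph{Comm. Math. Phys.} 298 (2010), 293--322.
\bibitem{AEP} L. Arkeryd, R. Esposito and M. Pulvirenti, The Boltzmann equation for weakly inhomogeneous data, \emph{Comm. Math. Phys.} 111 (1987), 393--407.
\bibitem{Bobkov} S. G. Bobkov, Upper bounds for Fisher information, \emph{Electron. J. Probab.} 27 (2022).
\bibitem{Bob} A. V. Bobylev, Moment inequalities for the Boltzmann equation and applications to spatially homogeneous problems, \emph{J. Stat. Phys.} 88 (1997), 1183--1214.
\bibitem{CGN} F.-U. Caja-Lopez, M. P. Gualdani and A. Nota, The Landau equation: well-posedness and singularities of homoenergetic solutions, arXiv:2611.05236.
\bibitem{Cer} C. Cercignani, Existence of homoenergetic affine flows for the Boltzmann equation, \emph{Arch. Ration. Mech. Anal.} 105 (1989), 377--387.
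\bibitem{Eastham} M. S. P. Eastham, \emph{The Asymptotic Solution of Linear Differential Systems}, Oxford University Press, 1989.
\bibitem{FS} J. J. F. Fournier and J. Stewart, Amalgams of $L^p$ and $\ell^q$, \emph{Bull. Amer. Math. Soc.} 13 (1985), 1--21.
\bibitem{GS} N. Guillen and L. Silvestre, The Landau equation does not blow up, \emph{Acta Math.} 234 (2025).
\bibitem{HLPZ} X. Hu, S. Liu, H. Peng and Y. Zhou, Low-regularity global well-posedness for the Boltzmann equation near vacuum, arXiv:2604.04526.
\bibitem{IS} R. Illner and M. Shinbrot, The Boltzmann equation: global existence for a rare gas in an infinite vacuum, \emph{Comm. Math. Phys.} 95 (1984), 217--226.
\bibitem{ISV} C. Imbert, L. Silvestre and C. Villani, On the monotonicity of the Fisher information for the Boltzmann equation, arXiv:2409.01183.
\bibitem{JNV1} R. D. James, A. Nota and J. J. L. Vel\'azquez, Self-similar profiles for homoenergetic solutions of the Boltzmann equation: particle velocity distribution and entropy, \emph{Arch. Ration. Mech. Anal.} 231 (2019), 787--843.
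\bibitem{JNV2} R. D. James, A. Nota and J. J. L. Vel\'azquez, Long time asymptotics for homoenergetic solutions of the Boltzmann equation. Collision-dominated case, \emph{J. Nonlinear Sci.} 29 (2019), 1943--1973.
\bibitem{JNV3} R. D. James, A. Nota and J. J. L. Vel\'azquez, Long time asymptotics for homoenergetic solutions of the Boltzmann equation. Hyperbolic-dominated case, \emph{Nonlinearity} 33 (2020), 3781--3815.
\bibitem{Kepka} B. Kepka, Longtime behavior for homoenergetic solutions in the collision dominated regime for hard potentials, arXiv:2202.09074.
\bibitem{LPZ} S. Liu, H. Peng and J. Zou, Boltzmann equations with dilatation and shear: global well-posedness and stability, arXiv:2611.07340.
\bibitem{NV} A. Nota and J. J. L. Vel\'azquez, Non Maxwellian long-time asymptotics for homoenergetic Boltzmann flows under strong shear, arXiv:2605.27695.
\bibitem{Ukai} S. Ukai, Local solutions in Gevrey classes to the nonlinear Boltzmann equation without cutoff, \emph{Japan J. Appl. Math.} 1 (1984), 141--156.
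\bibitem{Wong} W. W. Y. Wong, A commuting-vector-field approach to some dispersive estimates, \emph{Arch. Math.} 110 (2018), 273--289.
\end{thebibliography}

\end{document}
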